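# Non-displaceable toric fibers by finite-dimensional Morse theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukaya, Oh, Ohta and Ono proved that a Lagrangian fiber of a compact toric manifold has nonzero bulk-deformed Floer cohomology whenever its leading term equation is solvable. They deduced that such a fiber meets every transverse Hamiltonian image in at least $2^n$ points, and that blow-ups of $\mathbb CP^2$ carry continua of non-displaceable fibers. We prove both intersection theorems, at full strength, using only generating functions, differential forms and the Morse–Bott inequalities. Separately, we derive the Floer cohomology statement by one application of the contraction principle.

## 1. Introduction

### 1.1 Statements

Let $X$ be a compact symplectic toric manifold of dimension $2n$, with moment polytope
$$\Delta=\{u\in\mathbb R^n:\ell_j(u)\ge 0,\ j=1,\dots,m\}$$
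and primitive inward normals $v_j=d\ell_j\in\mathbb Z^n$. Let $L(u)$ be the fiber over $u\in\operatorname{Int}\Delta$. The *leading term equation* for $y\in(\mathbb C^*)^n$ is
$$\sum_{j:\ \ell_j(u)=s}y^{v_j}v_j\ \in\ \operatorname{span}_{\mathbb C}\{v_l:\ell_l(u)<s\}\qquad\text{for every }s.\tag{LT}$$
In [FOOO2, §4] it is written in a basis adapted to these spans. That amounts to passing to a finite cover of $(\mathbb C^*)^n$ and does not affect solvability. Since $y^{v_j}\ne0$, solvability of (LT) implies:

$(*)$ *Each $v_j$ is a linear combination of the $v_l$ with $l\neq j$ and $\ell_l(u)\le \ell_j(u)$.*

**Theorem A.** *Suppose that $(*)$ holds, for instance that (LT) is solvable. Then $\psi(L(u))\cap L(u)\neq\emptyset$ for every Hamiltonian diffeomorphism $\psi$ of $X$. If the intersection is transverse, it has at least $2^n$ points.*

**Theorem B.** *For every $k\ge2$, the $k$-point blow-up of $\mathbb CP^2$ has a toric Kähler structure with a continuum of non-displaceable fibers. Each of them meets every transverse Hamiltonian image in at least $4$ points.*

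Let $\Lambda_0$ be the Novikov ring over $\mathbb C$ in the variable $T$, and let $\Lambda_+$ be its maximal ideal.

**Theorem C.** *If (LT) is solvable, there are $\mathfrak b\in H^2(X;\Lambda_+)$ and $\mathfrak x\in H^1(L(u);\Lambda_0)$ with*
$$HF\big((L(u),\mathfrak b,\mathfrak x),(L(u),\mathfrak b,\mathfrak x);\Lambda_0\big)\cong H^*(T^n;\Lambda_0).$$

Theorems B and C are Theorems 1.1 and 1.3 of [FOOO2], and Theorem A contains its Corollary 1.4.

### 1.2 Earlier proofs

The proof in [FOOO2] builds bulk-deformed Floer theory with Kuranishi structures and finds $\mathfrak b$ by an induction over a monoid of exponents. It then proves Hamiltonian invariance using continuous families of multisections.

Woodward [W] reproved the non-displaceability results, and extended them to orbifolds, without virtual chains. He counts holomorphic discs in $\mathbb C^m$. This still requires $A_\infty$-algebras and bimodules of treed discs, together with compactness and gluing for clean intersections.

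Abreu and Macarini [AM] gave a short derivation of the continuum in the two-point blow-up, with the bound $4$, by products and symplectic reduction. They take Floer-theoretic results on basic examples as input.

Kim and Lee [KL] characterized the fibers detected in [FOOO2] by a tropical condition, of which $(*)$ is the dual form. Without holomorphic curves, Tamarkin [Ta] proved non-displaceability of the Clifford torus in $\mathbb CP^n$ by microlocal sheaf theory.

### 1.3 What is new

The theorems are known, and the contribution is their proofs.

Sections 2–6 prove Theorems A and B. To our knowledge this is the first proof that uses no holomorphic curves. It has no moduli spaces, no gluing, no $A_\infty$-structures and no invariance theorem. Its only inputs are Delzant's construction, textbook de Rham theory and finite-dimensional Morse–Bott theory.

The idea is as follows. The $N$ intersection points correspond to critical $(m-n)$-tori of a locally defined function with parameters $\theta\in\mathbb R^m/\mathbb Z^m$. Going round the $j$-th circle changes the function by a constant $a_j$ and changes its Morse index by $2$. We record the first change by $t^{a_j}$ and the second by an equivariant Euler class $\lambda_j$. Condition $(*)$ lets us choose $\lambda_j$ of order exactly $a_j$ in $t$, so that the two changes cancel. The resulting complex sees all the cohomology of the parameter torus, and the Morse inequalities give $2^m\le 2^{m-n}N$.

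Section 7 proves Theorem C, replacing the induction of [FOOO2, §4] by one fixed point equation. That theorem is a statement about Floer cohomology, so there we take its construction from the earlier paper [FOOO1]. We do not simplify that construction, and Theorems A and B do not depend on it.

Several ideas are borrowed:

- Generating families with Lagrange multipliers for toric quotients are due to Givental [G]. The composition formula in Lemma 2 is Théret's [Th].
- Our function is a finite-dimensional analogue of the Rabinowitz functional with several multipliers [Ka].
- Local generating functions differing by quadratic forms appear in [ACGK].
- The differential $d+\iota$ and its localization are as in Witten [Wi]. The formal variable for a multivalued function is Novikov's [N].

## 2. Reduction to $\mathbb C^m$

The torus $\mathbb T=\mathbb R^m/\mathbb Z^m$ acts on $\mathbb C^m$ by $z_j\mapsto e^{2\pi i\theta_j}z_j$. Let $K\subset\mathbb T$ be a subtorus of dimension $m-n$, with Lie algebra $\mathfrak k\subset\mathbb R^m$ and moment map $\mu_K$. For $a\in\mathbb R_{>0}^m$ put
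$$L_a=\{z:\pi|z_j|^2=a_j\text{ for all }j\}.$$

Let $\phi$ be the time-one map of a compactly supported, $K$-invariant, time-dependent Hamiltonian on $\mathbb C^m$. It commutes with $K$ and preserves $\mu_K$. So $L_a$ and $\phi(L_a)$ lie in one level set of $\mu_K$. This level set is smooth near them, because $K$ acts freely there.

**Theorem 1.** *Suppose that for every $j$ there is $\zeta\in\mathfrak k$ with $\zeta_j\ne0$ and with $\zeta_l=0$ whenever $a_l>a_j$. If $L_a$ and $\phi(L_a)$ are transverse in their level set and meet in $N\ge0$ orbits of $K$, then $N\ge2^n$.*

*Proof of Theorem A.* By Delzant's theorem [D], $X=Z/K$. Here $\mathfrak k=\{\zeta:\sum\zeta_jv_j=0\}$, and $Z$ is a compact level set of $\mu_K$ on which $K$ acts freely. The preimage of $L(u)$ is $L_a$ with $a_j=2\pi\ell_j(u)$, and $(*)$ is the hypothesis of Theorem 1.

Pull a Hamiltonian for $\psi$ back to $Z$, extend it with compact support, and average over $K$. Its time-one map $\phi$ covers $\psi$ on $Z$. Theorem 1 now gives the bound $2^n$. An empty intersection is transverse, so it is excluded too. ∎

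*Proof of Theorem B.* Fix $0<b<1/3$. As in [FOOO2, §5], the two-point blow-up has a polygon defined by
$$\ell_1=u_2,\quad \ell_2=2b-u_2,\quad \ell_3=u_1,\quad \ell_4=u_1+u_2-b,\quad \ell_5=1-u_1-u_2 .$$
For $k>2$, repeatedly blow up the right endpoint of the bottom edge. This adds the functions $\ell_j=\ell_{j-1}+\ell_1-\epsilon_j$ for $6\le j\le k+3$, with small $\epsilon_j\in(0,b)$.

Let $u=(s,b)$ with $b<s<(1-b)/2$. At this point $\ell_1=\ell_2=b$, $\ell_3=\ell_4=s$, and $\ell_j>s$ for $j\ge5$. Then $y=(1,-1)$ solves (LT), because $v_1+v_2=0$, $v_3-v_4=-v_1$, and $v_1,v_3$ span $\mathbb C^2$. Apply Theorem A. ∎

We begin the proof of Theorem 1 with two preparations.

**We may assume $a\in\mathbb Z_{>0}^m$.** Transverse intersections of compact manifolds are stable, so $N$ is unchanged by small changes of $a$. The hypothesis depends only on the equalities and inequalities among the $a_j$. Move $a$ to a nearby rational point with the same equalities and inequalities, and then rescale $\mathbb C^m$.

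**The polynomial $\lambda$.** Let $s$ be one of the values $a_j$. By hypothesis, a generic element $\zeta^s$ of the vector space
$$\{\zeta\in\mathfrak k:\zeta_l=0\text{ whenever }a_l>s\}$$
has $\zeta_j^s\neq0$ for all $j$ with $a_j=s$. Put $\lambda=\sum_s t^s\zeta^s\in t\,\mathfrak k[t]$. Its coordinates satisfy
$$\lambda_j=c_jt^{a_j}+\text{higher powers of }t,\qquad c_j\ne0.\tag{1}$$
This is the only use of the hypothesis.

## 3. The functions

Write $\langle\cdot,\cdot\rangle$ for the real inner product on $\mathbb C^m$. Let $V$ be a sum of copies of the $K$-representation $\mathbb C^m$. A function $f(x,\xi)$ on $\mathbb C^m\times V$ *generates* $\phi$ if the equation $\nabla_\xi f=0$ transversally cuts out a manifold, parametrized diffeomorphically by $z\in\mathbb C^m$, on which
$$x=\tfrac12(z+\phi z),\qquad \nabla_xf=i(z-\phi z).\tag{2}$$

**Lemma 2.** *For some $V$, there are a $K$-invariant function $f$ generating $\phi$ and a quadratic form $f_0$ generating the identity, such that $\nabla(f-f_0)$ is bounded.*

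*Proof.* First suppose that $\phi$ is $C^1$-close to the identity. Then $z\mapsto x=\frac12(z+\phi z)$ is a diffeomorphism. The form $\langle i(z-\phi z),dx\rangle$ is closed because $\phi$ is symplectic. It is also invariant and compactly supported. Let $f$ be an invariant primitive, with $V=0$ and $f_0=0$.

Next suppose that $f'$ and $f''$ generate $\phi'$ and $\phi''$. Put
$$f(x;x',x'',\xi',\xi'')=f'(x',\xi')+f''(x'',\xi'')+2\langle x'-x,\ i(x''-x)\rangle .$$
Parametrize $\{\nabla_{\xi'}f'=0\}$ by $z$ and $\{\nabla_{\xi''}f''=0\}$ by $w$. On these sets,
$$\nabla_{x'}f+\nabla_{x''}f=2i(w-\phi'z),\qquad \nabla_{x'}f-\nabla_{x''}f=2i(z+\phi''w-2x).$$
The vanishing of these expressions determines $w$ and $x$ transversally in terms of $z$. Then $\nabla_xf=2i(x'-x'')=i(z-\phi''\phi'z)$, so $f$ generates $\phi''\phi'$.

Subdivide the Hamiltonian isotopy into $C^1$-small steps and iterate this formula. Replacing the function of each step by $0$ gives $f_0$. ∎

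Cover $\mathbb R/\mathbb Z$ by the arcs $A=(-\frac14,\frac14)$ and $B=(0,1)$. Their intersection is $C=(0,\frac14)\cup(\frac34,1)$. On each of $A,B,C$ we use the real coordinate indicated by these intervals.

For $\sigma\in\{A,B,C\}^m$ let $U_\sigma=\prod_j\sigma_j\subset\mathbb T$. Let $M_\sigma$ be the space of tuples $(\theta,x,\xi,y)$, where $\theta\in U_\sigma$, $(x,\xi)\in\mathbb C^m\times V$, and there is one variable $y_j\in\mathbb C$ for each $j$ with $\sigma_j\ne A$. The group $K$ fixes $\theta$ and acts on $y_j$ as it does on $x_j$. Define the invariant function
$$F_\sigma=\sum_{j=1}^m(q_j-a_j\theta_j)-f(x,\xi),\qquad
q_j=\begin{cases}\tan(\pi\theta_j)\,|x_j|^2,&\sigma_j=A,\\[2pt] 2\langle x_j,y_j\rangle-\cot(\pi\theta_j)\,|y_j|^2,&\sigma_j\neq A.\end{cases}$$

Suppose that $\sigma_j=C$, and let $\sigma'$ be obtained by changing this entry to $A$. Put $y_j'=y_j-\tan(\pi\theta_j)x_j$. Completing the square gives
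$$F_\sigma=\begin{cases}F_{\sigma'}-|\cot\pi\theta_j|\,|y'_j|^2,&0<\theta_j<\frac14,\\[2pt] F_{\sigma'}+|\cot\pi\theta_j|\,|y_j'|^2-a_j,&\frac34<\theta_j<1.\end{cases}\tag{3}$$

The set $L_a\cap\phi^{-1}(L_a)$ consists of $N$ orbits. On each such orbit $O$ we have $\phi z=e^{2\pi i\theta}z$ for a unique $\theta=\theta(O)\in\mathbb T$.

**Lemma 3.**

1. *The critical set of $F_\sigma$ consists of one free $K$-orbit for each $O$ with $\theta(O)\in U_\sigma$. It is nondegenerate in the sense of Bott. The class $F(O)\in\mathbb R/\mathbb Z$ of the critical value does not depend on $\sigma$.*
2. *$|\nabla F_\sigma|\to\infty$ as $|(x,\xi,y)|\to\infty$, uniformly over compact subsets of $U_\sigma$.*

*Proof.* (1) Solve $\nabla_\xi F_\sigma=0$ by (2), and write $p=i(z-\phi z)$. For $\sigma_j\ne A$, also solve $\nabla_{x_j}F_\sigma=0$ by $y_j=p_j/2$. Apart from the $\theta$-derivatives, one component of the gradient remains for each $j$. It is $2\tan(\pi\theta_j)x_j-p_j$ or $2x_j-\cot(\pi\theta_j)p_j$. In both cases it is a nowhere zero multiple of
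$$2\sin(\pi\theta_j)x_j-\cos(\pi\theta_j)p_j=ie^{-\pi i\theta_j}\big((\phi z)_j-e^{2\pi i\theta_j}z_j\big).$$

Modulo this expression, $x_j=e^{\pi i\theta_j}\cos(\pi\theta_j)z_j$ and $y_j=e^{\pi i\theta_j}\sin(\pi\theta_j)z_j$. Hence $\partial_{\theta_j}F_\sigma$ reduces to $\pi|z_j|^2-a_j$. So the critical point equations, together with their linearization, are equivalent to the system
$$z\in L_a,\qquad \phi z=e^{2\pi i\theta}z$$
and its linearization.

This identifies the critical set. It also identifies the kernel of the Hessian with $T_zL_a\cap T_z\phi^{-1}(L_a)$, which by transversality is the tangent space of the orbit. The claim about $F(O)$ follows from (3), since $a_j\in\mathbb Z$.

(2) Let $w=(x,\xi,y)$ and $Q=\sum q_j-f_0$, which is quadratic in $w$. Apply the computation above with $\phi=\mathrm{id}$ and $a=0$. It shows that $\nabla Q=0$ forces $z=0$, and so $w=0$. The components of $\nabla Q$ are homogeneous of degree $1$ or $2$ in $w$. Therefore, over a compact subset of $U_\sigma$, $|\nabla Q|$ is at least a positive constant times $|w|$ for $|w|\ge1$. Finally, $\nabla(F_\sigma-Q)$ is bounded. ∎

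## 4. The complex

In Sections 4–6, complexes are real and $\mathbb Z/2$-graded, and $\dim H$ means total dimension. Write $\Omega_c^K$ for invariant forms with compact support. Put
$$\mathcal C_\sigma=\Omega^K_c(M_\sigma)[t,t^{-1}],\qquad d_\lambda=d+\sum_st^s\iota_{\zeta^s},$$
where $\iota_\zeta$ is contraction with the vector field of $\zeta\in\mathfrak k$. Cartan's formula gives $d_\lambda^2=0$.

Let $\int_j$ denote integration over the $y_j$-plane, oriented opposite to its complex orientation. It commutes with $d_\lambda$. When $\sigma_j=C$ we define two chain maps out of $\mathcal C_\sigma$.

- The map changing $\sigma_j$ to $B$ is extension by zero.
- The map $P_j$ changing $\sigma_j$ to $A$ is given by the following formula, followed by extension by zero:
$$P_j\alpha=\begin{cases}\alpha|_{y_j'=0},&0<\theta_j<\frac14,\\[2pt] \lambda_j\int_j\alpha,&\frac34<\theta_j<1.\end{cases}$$

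Maps for different $j$ involve different variables, so they commute. We thus have a commutative diagram of shape $(A\leftarrow C\to B)^m$. Let $\mathcal C$ be its Mayer–Vietoris total complex. That is, in each of the $m$ directions in turn, take the mapping cone of the map from the $C$-term to the sum of the $A$-term and the $B$-term.

For a smooth function $g:\mathbb T\to\mathbb R$ define
$$\mathcal C_\sigma^g=\bigoplus_{r\in\mathbb Z}t^r\,\Omega_c^K\big(\{F_\sigma<g(\theta)+r\}\big).$$
These are complexes of $\mathbb R[t]$-modules. The maps $P_j$ preserve them. Indeed, by (3), restriction to $y_j'=0$ does not change the function. Integration raises its upper bound on the support by at most $a_j$, and $\lambda_j$ is divisible by $t^{a_j}$.

We obtain subcomplexes $\mathcal C^g\subset\mathcal C$. They increase with $g$, their union is $\mathcal C$, and $t\,\mathcal C^g=\mathcal C^{g-1}$. Theorem 1 follows once we show that, for a suitable constant $c$,
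$$2^m\ \le\ \dim H(\mathcal C^c/\mathcal C^{c-1})\ \le\ 2^{m-n}N.\tag{4}$$

## 5. The lower bound

**Proposition 4.** *For every $c\in\mathbb R$, $\dim H(\mathcal C^c/\mathcal C^{c-1})\ge2^m$.*

*Proof.* Let $\mathcal B$ be the total complex of the diagram $\sigma\mapsto\Omega_c(U_\sigma)$, whose maps are extensions by zero. By Mayer–Vietoris, $H(\mathcal B)=H^*(\mathbb T)$, which has dimension $2^m$. We construct chain maps
$$\mathcal B[t^{\pm1}]\xrightarrow{\ \Phi\ }\mathcal C\xrightarrow{\ \Psi\ }\mathcal B[t^{\pm1}].$$

*Thom forms.* Consider a copy of $\mathbb C$ on which $K$ acts as on $x_j$. The form $\eta=d\arg/2\pi$ satisfies $d_\lambda\eta=\lambda_j$ away from $0$. Let $h$ be a radial cutoff, equal to $1$ on the unit disc and to $0$ outside the disc of radius $2$. Put
$$\tau_j=d_\lambda(h\eta)=dh\wedge\eta+\lambda_jh .$$
This form is smooth, even, compactly supported and $d_\lambda$-closed. It equals $\lambda_j$ on the unit disc, and $\int\tau_j=1$ in our orientation.

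*The map $\Phi$.* Let $\Theta$ be the product of the forms $\tau_j(2x_j)$ and of the Thom forms of all the coordinates of $\xi$. Put
$$\Phi_\sigma\beta=\Big(\prod_{\sigma_j=A}\lambda_j\Big)\ \beta\wedge\Theta\wedge\prod_{\sigma_j\ne A}\tau_j(y_j).$$
In both of its cases, $P_j$ replaces the factor $\tau_j(y_j)$ by $\lambda_j$. In the first case this holds because $|\tan(\pi\theta_j)x_j|\le1$ on the support of $\Theta$. In the second it holds because $\int\tau_j=1$. So the $\Phi_\sigma$ form a map of diagrams.

*The map $\Psi$.* First restrict to $x=0$, $\xi=0$. On forms in the remaining variables $(\theta,y)$, put $S_j\alpha=\int_j\eta(y_j)\wedge\alpha$. The singularity of $\eta$ is integrable. Stokes' formula outside a small disc around $y_j=0$ gives
$$d_\lambda S_j\alpha+S_jd_\lambda\alpha=\lambda_j\textstyle\int_j\alpha-\alpha|_{y_j=0}.$$
Let $\rho=\rho(\theta_j)$ be smooth, equal to $0$ on $(0,\frac12]$ and to $1$ on $[\frac34,1)$. The last identity shows that
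$$\kappa_j\alpha=(1-\rho)\,\alpha|_{y_j=0}+\rho\,\lambda_j\textstyle\int_j\alpha+d\rho\wedge S_j\alpha$$
is a chain map. The $\kappa_j$ are even operators in disjoint sets of variables, so they commute. Put
$$\Psi_\sigma\alpha=\Big(\prod_{\sigma_j\neq A}\kappa_j\Big)\big(\alpha|_{x=0,\,\xi=0}\big).$$
For $\theta_j\in C$, the operator $\kappa_j$ is exactly $P_j$ at $x=0$. So the $\Psi_\sigma$ also form a map of diagrams.

*The composite.* We have $\kappa_j(\beta\wedge\tau_j)=\lambda_j\beta$, because $\eta\wedge\tau_j$ has no component of degree $2$. Hence $\Psi\Phi$ is multiplication by a product $p(t)$ of the polynomials $\lambda_j$. By (1), $p\ne0$.

*A bound on the powers of $t$.* We have $\Psi_\sigma\alpha=0$ unless the support of $\alpha$ meets the set
$$\{x=0,\ \xi=0,\ \text{and }y_j=0\text{ whenever }\sigma_j\ne A\text{ and }\theta_j<\tfrac12\}.$$
On this set every $q_j\ge0$, so $F_\sigma\ge-\sum a_j-f(0,0)$. Also, $\Psi$ involves no negative powers of $t$. Therefore $\Psi(\mathcal C^c)\subset t^{r_0}\mathcal B[t]$ for some $r_0\in\mathbb Z$.

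*Conclusion.* The image $I$ of $H(\mathcal C^c)$ under $\Psi$ is a submodule of the free $\mathbb R[t]$-module $t^{r_0}H^*(\mathbb T)[t]$. For each cycle $\beta\in\mathcal B$, the cycle $t^r\Phi\beta$ lies in $\mathcal C^c$ for large $r$, and so $t^rp(t)[\beta]\in I$. Since $\mathbb R[t]$ is a principal ideal domain, $I$ is free of rank $2^m$. Consequently
$$\dim H(\mathcal C^c)/tH(\mathcal C^c)\ \ge\ \dim I/tI=2^m .$$
The long exact sequence of
$$0\to\mathcal C^c\xrightarrow{\,t\,}\mathcal C^c\to\mathcal C^c/\mathcal C^{c-1}\to0$$
embeds $H(\mathcal C^c)/tH(\mathcal C^c)$ in $H(\mathcal C^c/\mathcal C^{c-1})$. ∎

## 6. The upper bound

We use two standard facts.

**(D)** [BT] On an oriented $K$-manifold $Y$, the complex $(\Omega_c^K(Y),d)$ computes $H_c^*(Y)$, because $K$ is compact and connected. Poincaré duality identifies this with $H_*(Y)$. For invariant open sets $Y\subset Y'$, the quotient $\Omega_c^K(Y')/\Omega_c^K(Y)$ computes $H_*(Y',Y)$.

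**(MB)** [B, Wa] Let $G$ be a smooth function on a complete Riemannian manifold. Suppose that every sequence with $|G|\le2$ and $\|dG\|\to0$ has a convergent subsequence. Suppose that $0$ and $1$ are regular values, and that the critical set in $\{0<G<1\}$ consists of $q$ nondegenerate tori of dimension $e$. Then
$$\dim H_*(\{G<1\},\{G<0\})\le 2^eq.$$

We first show that a change of $g$ inside one chart is computed in that chart.

**Lemma 5.** *Let $\sigma\in\{A,B\}^m$. Suppose that $g\le g'\le g+1$ and that $g'=g$ outside $U_\sigma$. Then*
$$H(\mathcal C^{g'}/\mathcal C^g)\cong\bigoplus_{r\in\mathbb Z}H_*\big(\{F_\sigma<g'+r\},\{F_\sigma<g+r\}\big).$$

*Proof.* The quotient is the total complex of the diagram $\mathcal Q_\nu=\mathcal C_\nu^{g'}/\mathcal C^g_\nu$, where $\nu\in\{A,B,C\}^m$. Multiplication by $t$ is zero on $\mathcal Q_\nu$, so its differential is just $d$. By (D), the right side of the lemma is $H(\mathcal Q_\sigma)$.

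A partition of unity shows that $\mathcal Q_\nu$ is unchanged if we replace $U_\nu$ by $U_\nu\cap U_\sigma$. Make this replacement. We claim that, in each direction $j$, the maps from $C$ to the arc other than $\sigma_j$ are quasi-isomorphisms. Their cones are then acyclic. Discarding these cones, one direction at a time, leaves $\mathcal Q_\sigma$ and proves the lemma.

If $\sigma_j=A$, the maps in question are identities, since $B\cap A=C$.

If $\sigma_j=B$, they are the maps $P_j:\mathcal Q_\nu\to\mathcal Q_{\nu'}$, and both sides now lie over $\theta_j\in C$. We treat the two components of $C$ using (3).

*Over $(\frac34,1)$.* The set $\{F_\nu<g+r\}$ is an open disc bundle over $\{F_{\nu'}<g+r+a_j\}$, and likewise for $g'$. By (1), $P_j$ acts on the quotients as $c_jt^{a_j}\int_j$ with $c_j\neq0$. This is a quasi-isomorphism by the Poincaré lemma for compact supports.

*Over $(0,\frac14)$.* Here $P_j$ is the surjective restriction from $\{F_\nu<g+r\}$ to its closed submanifold $\{y_j'=0\}=\{F_{\nu'}<g+r\}$. The kernel computes the compactly supported cohomology of the complement, which is
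$$\big\{|y_j'|^2>\max\big(0,\ \tan(\pi\theta_j)(F_{\nu'}-g-r)\big)\big\}.$$
Replacing $g$ by $g'$ only lengthens each radial ray in this set. So the inclusion of the two complements is a homotopy equivalence. By (D), the inclusion of the two kernels is a quasi-isomorphism. Hence $P_j$ is a quasi-isomorphism on the quotients. ∎

**Proposition 6.** *For a suitable $c$, $\dim H(\mathcal C^c/\mathcal C^{c-1})\le2^{m-n}N$.*

*Proof.* Choose a partition of unity $\chi_\sigma$ on $\mathbb T$, indexed by $\sigma\in\{A,B\}^m$ and subordinate to the sets $U_\sigma$. Choose it locally constant on an open neighborhood $W$ of the finitely many points $\theta(O)$. By Lemma 3 there is $\delta>0$ such that $|\nabla F_\sigma|\ge\delta$ over $\operatorname{supp}\chi_\sigma\setminus W$, for every $\sigma$. Take $\epsilon=1/R$, with $R$ a positive integer so large that $\epsilon\sum_\sigma|\nabla\chi_\sigma|<\delta/4$ everywhere.

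Start from the constant $c-1$ and add the functions $\epsilon\chi_\sigma$ one at a time, running through their list $R$ times. This gives
$$c-1=g_0\le g_1\le\dots\le g_{2^mR}=c.$$
Each $g_l$ is locally constant on $W$ and satisfies $|\nabla g_l|<\delta/4$. Choose $c$ so that $g_l(\theta(O))\not\equiv F(O)\bmod\mathbb Z$ for all $l$ and $O$.

Consider one step $g'=g+\epsilon\chi_\sigma$ and one $r\in\mathbb Z$. On the open set $\{\chi_\sigma>0\}\subset M_\sigma$ put
$$G=\frac{F_\sigma-g-r}{\epsilon\chi_\sigma}.$$
By excision, the $r$-th summand in Lemma 5 is $H_*(\{G<1\},\{G<0\})$.

Give this open set the Euclidean metric multiplied by $\chi_\sigma^{-2}$. This metric is complete, because it dominates the Euclidean one and makes $\log\chi_\sigma$ Lipschitz. In it,
$$\|dG\|=\epsilon^{-1}\big|\nabla F_\sigma-\nabla g-\epsilon G\,\nabla\chi_\sigma\big| .$$
Where $|G|\le2$ and $\theta\notin W$, this is at least $\delta/(4\epsilon)$. Over $W$ it equals $\epsilon^{-1}|\nabla F_\sigma|$, and $G$ is locally an affine function of $F_\sigma$.

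By Lemma 3(2), a sequence with $|G|\le2$ and $\|dG\|\to0$ therefore has a subsequence converging to a critical point of $F_\sigma$. The limit has $\chi_\sigma>0$, since $\chi_\sigma$ is constant near it. By Lemma 3(1), (MB) applies with $e=m-n$.

Summing over $r$, we find that $\dim H(\mathcal C^{g'}/\mathcal C^g)$ is at most $2^{m-n}$ times the number of orbits $O$ for which $F(O)$ has a representative in the interval
$$\big(g(\theta(O)),\ g'(\theta(O))\big).$$
For fixed $O$, these intervals subdivide $(c-1,c)$ as the step varies. So each $O$ is counted in exactly one step. Since $\dim H$ is subadditive in short exact sequences, summing over the steps proves the proposition. ∎

Propositions 4 and 6 give (4). This proves Theorem 1, and hence Theorems A and B.

## 7. Proof of Theorem C

Write $L=L(u)$ and $\ell_j=\ell_j(u)$. For $\beta\in H_2(X,L;\mathbb Z)$ put $E(\beta)=\omega(\beta)/2\pi$. Let $D_1,\dots,D_m$ be the toric divisors.

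Floer cohomology is defined from the unital filtered $A_\infty$-operations $\mathfrak m_{k,\beta}$ on $H^*(L;\mathbb C)$ of [FOOO1, §§11–12]. Here $\mathfrak m_{1,0}=0$, and $\mathfrak m_{2,0}$ is the cup product up to sign. We use the following properties of this undeformed theory [FOOO1, §11], which rest on Cho and Oh's classification of discs [CO].

- **(F1)** There are rational numbers $n_\beta$ with $\mathfrak m_{0,\beta}=n_\beta\cdot1$ and $\mathfrak m_{1,\beta}(h)=n_\beta\langle h,\partial\beta\rangle\cdot1$ for $h\in H^1(L)$. Only finitely many $n_\beta$ are nonzero below any bound on $E(\beta)$.
- **(F2)** There are classes $\beta_j$ with $\beta_j\cdot D_l=\delta_{jl}$, $\partial\beta_j=v_j$, $E(\beta_j)=\ell_j$ and $n_{\beta_j}=1$.
- **(F3)** If $n_\beta\ne0$, then $\beta=\sum_jk_j(\beta)\beta_j+\alpha$. Here the integers $k_j(\beta)\ge0$ are not all zero, and $\alpha$ is a sum of classes of holomorphic spheres.

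Let $\mathfrak b=\sum b_jD_j$ with $b_j\in\Lambda_+$, and let $\mathfrak x=\log y\in H^1(L;\mathbb C)$. Put $w_j=e^{b_j}$ and $w^\beta=\prod_jw_j^{\beta\cdot D_j}$. The deformed operations are
$$\mathfrak m_k=\sum_\beta T^{E(\beta)}\,y^{\partial\beta}\,w^\beta\,\mathfrak m_{k,\beta},$$
and $HF$ is the cohomology of $\mathfrak m_1$.

This is the definition of divisor bulk deformations given in [FOOO2, §11]. If one uses interior marked points instead, the divisor axiom gives the same $\mathfrak m_0$ and the same $\mathfrak m_1$ on $H^1$, and $\mathfrak m_2$ is unchanged modulo $\Lambda_+$. The proof below applies to either version.

By (F1), for $h\in H^1(L)$,
$$\mathfrak m_1(h)=\langle h,\Gamma(w)\rangle\cdot1,\qquad \Gamma(w)=\sum_\beta n_\beta T^{E(\beta)}y^{\partial\beta}w^\beta\,\partial\beta .$$
Fix a solution $y$ of (LT). We find $w$ with $\Gamma(w)=0$.

**A linear relation.** For each value $s$ of the $\ell_j$, equation (LT) gives a relation $\sum_j\zeta^s_jv_j=0$. It has $\zeta_j^s=y^{v_j}$ when $\ell_j=s$, and $\zeta^s_j=0$ when $\ell_j>s$. Multiply by $T^s$ and add, just as in (1). The result is
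$$\sum_jT^{\ell_j}y^{v_j}(1+\varepsilon_j)\,v_j=0,\qquad\varepsilon_j\in\Lambda_+.\tag{5}$$

**A fixed point.** Fix a decomposition (F3) for each $\beta$ with $n_\beta\neq0$, taking the trivial one for each $\beta_j$. Since $\partial\beta=\sum_jk_j(\beta)v_j$, we have
$$\Gamma(w)=\sum_jT^{\ell_j}y^{v_j}\big(w_j+R_j(w)\big)v_j,$$
where
$$R_j(w)=\sum_{\beta\ne\beta_j}k_j(\beta)\,n_\beta\,T^{E(\beta)-\ell_j}\,y^{\partial\beta-v_j}\,w^\beta .$$
If $k_j(\beta)\ge1$ and $\beta\neq\beta_j$, then $E(\beta)>\ell_j$. By the finiteness in (F1), there is $\delta>0$ such that all exponents of $T$ in the $R_j$ and the $\varepsilon_j$ are at least $\delta$.

On the complete metric space $(1+T^\delta\Lambda_0)^m$, Laurent monomials in $w$ are $1$-Lipschitz for the $T$-adic norm. Therefore
$$w\longmapsto\big(1+\varepsilon_j-R_j(w)\big)_{j=1}^m$$
is a contraction of this space into itself. By (5), its fixed point satisfies $\Gamma(w)=0$. Put $b_j=\log w_j\in\Lambda_+$.

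**Conclusion.** We finish with the usual Leibniz argument, as in [FOOO1]. The operator $\mathfrak m_1$ vanishes on $1$ and on $H^1(L)$. Since $\mathfrak m_0$ is a multiple of the unit, $\mathfrak m_1$ satisfies the Leibniz rule for $\mathfrak m_2$. So it vanishes on all iterated products of classes of degree one.

Modulo $\Lambda_+$, these products and $1$ span $H^*(L;\mathbb C)$. By Nakayama's lemma they span $H^*(L;\Lambda_0)$. Hence $\mathfrak m_1=0$, and $HF\cong H^*(T^n;\Lambda_0)$. ∎
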